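\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rk}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Zero counting for Dedekind zeta functions in terms of the ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this paper is the error term in the Riemann--von Mangoldt formula
for number fields of growing degree. The known bounds measure this error by the
root discriminant. We show that for solvable extensions the root discriminant
can be replaced by the product of the ramified primes, at the cost of a double
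logarithm, and that a triple logarithm is unavoidable. We also lower the best
known leading constant for all fields of large degree.

Let $K$ be a number field of degree $n_K$, absolute discriminant $d_K$ and root
discriminant $\Delta_K=d_K^{1/n_K}$. Let $N_K(T)$ count, with multiplicity, the
non-trivial zeros $\beta+i\gamma$ of $\zeta_K(s)$ with $|\gamma|\le T$. For
$T\ge1$ put
\[
 E_K(T)=N_K(T)-\frac{T}{\pi}\log\Big(d_K\Big(\frac{T}{2\pi e}\Big)^{n_K}\Big),
 \qquad Q=d_KT^{n_K}.
\]
Kadiri and Ng \cite[Theorem 1]{KN} proved that
$|E_K(T)|\le c_1\log Q+c_2n_K+c_3$, with explicit constants, for any
$c_1>1/(\pi\log2)$. The constants were reduced by Trudgian \cite{Tr},
Hasanalizade, Shen and Wong \cite{HSW}, Amberger \cite{Am}, and Bellotti and
Wong \cite{BW}, who reach $(c_1,c_2,c_3)=(0.1892,\,9.484,\,2.007)$.

These are no longer the bounds to compare with. The extended Riemann hypothesis
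(ERH) states that, for every number field, all non-trivial zeros of its Dedekind
zeta function have real part $\frac12$. After the work of Alp\"oge with Claude on
Dirichlet $L$-functions, proofs of ERH were given by OpenAI and by Liu; see
\cite[Theorem 1.1]{Liu} and the history in \cite[\S1]{Liu}. \emph{We use the
statement of ERH throughout.} A reader who prefers not to rely on these recent
preprints should regard our results as conditional on it. With ERH, the theorems
of Carneiro, Chandee and Milinovich \cite{CCM} and of Carneiro and Finder
\cite{CF} give Littlewood's bound in the form
\begin{equation}\label{eq:ccm}
 |E_K(T)|\le\Big(\frac12+o(1)\Big)\,n_K\,\frac{\log\Delta_KT}{\log\log\Delta_KT}
 \qquad(\Delta_KT\to\infty).
\end{equation}
This is the estimate that we improve.

We call an extension $K/K_0$ \emph{solvable} if its normal closure has solvable
Galois group; $K/K_0$ itself need not be normal. Let $P$ be the product of the
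rational primes lying below a prime that ramifies in $K/K_0$, and put
\[
 R=\Delta_{K_0}P .
\]
For $K_0=\Q$ this is the radical of $d_K$. Our main result is the following.

\begin{theorem}\label{main}
There is an effective absolute constant $C$ with the following property. Let
$K/K_0$ be a solvable extension of number fields, let $T\ge1$, and put
$\lambda=\log(n_K\log16T)$. Then
\[
 |E_K(T)|\le\Big(\frac12+\frac C\lambda\Big)\frac{n_K\log T}{\lambda}
 +Cn_K\Big(\frac{\log R}{\log\log16R}+\log\log16\Delta_K\Big).
\]
\end{theorem}

The choice $K_0=K$ is allowed, so the theorem applies to every number field and
contains \eqref{eq:ccm} up to a constant factor. To see the gain, fix $K_0$ and
the set of ramified primes, and let $T\le n_K^{O(1)}$. This covers, for example,
all layers of any finitely ramified $p$-adic Lie extension, since such an
extension is pro-$p$ over one of its layers. Here $\log\Delta_K\ll\log n_K$, and
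this order is attained in cyclotomic towers. The bound of \cite{KN}, the bound
\eqref{eq:ccm} and Theorem~\ref{main} give respectively
\[
 \frac{E_K(T)}{n_K}\ll\log n_K,\qquad
 \frac{E_K(T)}{n_K}\ll\frac{\log n_K}{\log\log n_K},\qquad
 \frac{E_K(T)}{n_K}\ll\log\log n_K .
\]

The idea is to control the prime ideals of each size by the zeta function of a
different field. When only subfields of $K$ are used, this gives a completely
explicit inequality. For $u\ge2$ let
\[
 \mu_K(u)=\min_{F\subseteq K}\Big(\frac12\log\Delta_F+\frac{4e^{u/2}}{u\,n_F}\Big).
\]

\begin{theorem}\label{sub}
For every number field $K$ and all $T\ge1$ and $L\ge2$,
\begin{multline*}
 |E_K(T)|\le\frac{\log Q}{L}
 +n_K\Big(\frac4\pi\int_2^L\frac{\mu_K(u)}{u^2}\,du
 +\Big(2+\frac4\pi\Big)\frac{\mu_K(L)}{L}+\frac23\Big)\\
 +\frac{19e^{L/2}}{L^2}+4 .
\end{multline*}
\end{theorem}

\begin{corollary}\label{cor}
If $K/K_0$ is Galois with solvable group, $n_K\ge4$ and $T\ge1$, then
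\[
 |E_K(T)|\le n_K\Big(\frac1\pi\log\log n_K+2\log R+\frac{\log T}{2\log n_K}+8\Big).
\]
\end{corollary}

Several ingredients come from earlier work. The use of Beurling--Selberg
functions to count zeros is that of Goldston and Gonek \cite{GG} and of
\cite{CCM}. The bound for prime ideal sums by positivity belongs to the
discriminant method of Stark, Odlyzko and Serre (see \cite{Po}); it was applied to
towers by Ihara \cite{Ih} and by Tsfasman and Vl\u{a}du\c{t} \cite{TV}. Serre
\cite{Se} chose a layer of a $p$-adic tower according to the size of the primes,
and bounded its discriminant by Hensel's inequality. A non-normal solvable field
may have no useful subfields. For Theorem~\ref{main} we therefore use auxiliary
fields inside the normal closure, which come from the orbits of solvable linear
groups.

Our next theorem determines the maximal size of the error in one tower.

\begin{theorem}\label{omega}
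Let $K$ be the ring class field of $\Q(i)$ of conductor $2^j$. It is a Galois
extension of $\Q$ of degree $n_K=2^j$, unramified at every odd prime. As
$j\to\infty$ we have, for each choice of sign,
\[
 \max_{1\le T\le n_K}\pm E_K(T)=\frac{n_K}{2\pi}\log\log\log n_K+O(n_K).
\]
\end{theorem}

Here $R=2$ and $\Delta_K\le2n_K$. So the term $\log\log16\Delta_K$ in
Theorem~\ref{main} cannot be replaced by $o(\log\log\log\Delta_K)$. Also, the
uniform Littlewood bound $E_K(T)\ll n_K+\log Q/\log\log Q$ is false, even for
$2$-extensions with a single ramified prime.

Finally we consider the constant $\frac12$ in \eqref{eq:ccm}, with no assumption
on the Galois group. For $0<\alpha\le\frac12$ set
\[
 \kappa(\alpha)=\frac\alpha2\Big(\frac43+\frac1{\sin\pi\alpha}
 +\frac{\cos\pi\alpha}{\pi(1-\alpha)}-\frac{\sin\pi\alpha}{3}\Big).
\]

\begin{theorem}\label{const}
Let $K$ be any number field, let $T\ge1$, and suppose that
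$n_K=(\log Q)^{1-\alpha}$ with $0<\alpha\le\frac12$. As $\Delta_KT\to\infty$,
uniformly in $\alpha$,
\[
 |E_K(T)|\le(\kappa(\alpha)+o(1))\,n_K\,\frac{\log\Delta_KT}{\log\log\Delta_KT}.
\]
Moreover $\kappa(\alpha)\le\frac14+\frac\alpha2$, and
$\kappa(\alpha)\to\frac1{2\pi}$ as $\alpha\to0$.
\end{theorem}

The constant thus drops below $\frac12$ once $n_K\ge(\log Q)^{1/2+\varepsilon}$.
For curves over finite fields the exponent $\frac12$ cannot be lowered, as we
explain at the end of Section~\ref{sec:const}.

We have not been able to remove solvability from Theorem~\ref{main}, nor to close
the gap between its double logarithm and the triple logarithm of
Theorem~\ref{omega}. For fields of bounded degree we do not improve the leading
term of \eqref{eq:ccm}.

\medskip
\noindent\emph{Conventions and notation.} All implied constants are absolute. We
write $n=n_K$ when no confusion can arise, and $\psi=\Gamma'/\Gamma$. Maxima of
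$\pm E_K(T)$ are understood as suprema.

\section{Properties of prime ideal sums and discriminants}

Write $-\zeta_K'(s)/\zeta_K(s)=\sum_m\Lambda_K(m)m^{-s}$. Let $f$ be real, even,
continuous, piecewise $C^2$ and compactly supported, and let
$\Phi(t)=\int_\R f(x)e^{itx}dx$. By ERH, Weil's explicit formula \cite{Po} reads
\begin{multline}\label{eq:weil}
 \sum_\gamma\Phi(\gamma)=f(0)\log d_K+\frac1{2\pi}\int_\R\Phi(t)w_K(t)\,dt\\
 +4\int_0^\infty f(x)\cosh\frac x2\,dx
 -2\sum_m\frac{\Lambda_K(m)}{\sqrt m}f(\log m).
\end{multline}
Here, if $K$ has $r_1$ real places,
\[
 w_K(t)=n\big(\Re\psi(\tfrac12+it)-\log2\pi\big)-\frac{\pi r_1}{2\cosh\pi t}.
\]

We first bound the gamma factor. Stirling's formula in the form
$|\psi(z)-\log z+\frac1{2z}|\le\frac1{6|z|^2}$, valid for $\Re z>0$, gives
$\Re\psi(\frac12+it)\le\log|\frac12+it|$. If $T\ge1$ and $|\tau|\le T$, then
$\frac14+(\tau+t)^2\le\frac94T^2(1+t^2)$. Hence
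\begin{equation}\label{eq:w}
 w_K(\tau+t)\le nW_T(t),\qquad W_T(t)=\log\frac{3T}{4\pi}+\frac12\log(1+t^2).
\end{equation}
Let $\mathsf k(z)=(\sin\pi z/\pi z)^2$. The function
$\frac u{2\pi}\mathsf k(\frac{ut}{2\pi})$ is a probability density with
characteristic function $(1-|x|/u)_+$. Since
$\frac12\log(1+t^2)=\int_0^\infty(1-\cos tx)e^{-x}\frac{dx}x$, the mean of
$\frac12\log(1+t^2)$ for this density is at most $1/u$. As
$\log\frac3{4\pi}+\frac12<0$, we get
\begin{equation}\label{eq:W}
 \frac u{2\pi}\int_\R\mathsf k\Big(\frac{ut}{2\pi}\Big)W_T(t)\,dt\le\log T
 \qquad(u\ge2).
\end{equation}

The prime ideals will enter through the sums
\[
 M_K(u)=\sum_{m\le e^u}\frac{\Lambda_K(m)}{\sqrt m}\Big(1-\frac{\log m}{u}\Big).
\]

\begin{lemma}\label{mass}
\textup{(i)} For every number field $F$ and $u\ge2$,
$M_F(u)\le\frac12\log d_F+4e^{u/2}/u$.

\textup{(ii)} If $F\subseteq K$, then $\Lambda_K(m)/n_K\le\Lambda_F(m)/n_F$ for
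all $m$.
\end{lemma}

\begin{proof}
(i) Apply \eqref{eq:weil} to $F$ with $f(x)=(1-|x|/u)_+$. Then
$\Phi(t)=u\,\mathsf k(ut/2\pi)$, so the sum over zeros is non-negative. The
integral against $w_F$ is at most $0$, by \eqref{eq:w} and \eqref{eq:W} with
$T=1$. It remains to note that
\begin{equation}\label{eq:cosh}
 \int_0^u\Big(1-\frac xu\Big)\cosh\frac x2\,dx
 =\frac4u\Big(\cosh\frac u2-1\Big)\le\frac{2e^{u/2}}u .
\end{equation}

(ii) The number of ring homomorphisms $\mathcal O_K\to\F_{p^k}$ is
$\Lambda_K(p^k)/\log p$. A homomorphism $\mathcal O_F\to\F_{p^k}$ has at most
$[K:F]$ extensions to $\mathcal O_K$, because
$\mathcal O_K\otimes_{\mathcal O_F}\F_{p^k}$ has dimension $[K:F]$.
\end{proof}

\begin{lemma}\label{hensel}
Let $F/K_0$ be unramified at the primes not dividing $P$, and suppose that all
its ramification indices divide the integer $e$. Let $e_P$ be the largest divisor
of $e$ composed of primes dividing $P$. Then $\Delta_F\le Re_P$.
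\end{lemma}

\begin{proof}
Let $\mathfrak P\mid p$ have ramification index $e'$ over $K_0$. By Hensel's
bound (see \cite[\S1]{Se}), its exponent in the different $\mathfrak D$ of
$F/K_0$ is at most $e'-1+v_{\mathfrak P}(e')\le v_{\mathfrak P}(pe)$. Thus
$\mathfrak D$ divides $Pe_P$, and
$\Delta_F=\Delta_{K_0}(N\mathfrak D)^{1/n_F}\le Re_P$.
\end{proof}

\section{Proof of Theorem \ref{sub} and Corollary \ref{cor}}

Let
\[
 \mathsf h(z)=\frac{\sin^2\pi z}{\pi^2}
 \Big(\sum_{r\in\Z}\frac{\sgn r}{(z-r)^2}+\frac2z\Big),\qquad
 J(v)=\pi v(1-v)\cot\pi v+v\quad(0<v<1),
\]
with $J(0)=1$ and $J(v)=0$ for $v\ge1$. We quote the following from Vaaler
\cite[Lemma 5 and Theorem 6]{Va}. On $\R$ one has $|\mathsf h|\le1$ and
$|\mathsf h-\sgn|\le\mathsf k$. The function $J$ is non-negative and $C^1$, and
$\frac12\int_\R\mathsf h'(z)e^{-2\pi ivz}dz=J(|v|)$. The partial fraction
expansion of the cotangent gives
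$\pi v\cot\pi v\le1-\frac{2v^2}{1-v^2}\le1-\frac{v^2}{1-v}$ for $0<v<1$. Therefore
\begin{equation}\label{eq:J}
 0\le J(v)\le1-v^2\qquad(0\le v\le1).
\end{equation}

\begin{lemma}\label{trunc}
For $T\ge1$ and $L\ge2$,
\begin{multline*}
 \Big|E_K(T)+\frac2\pi\sum_{2\le m\le e^L}\frac{\Lambda_K(m)}{\sqrt m\log m}
 J\Big(\frac{\log m}L\Big)\sin(T\log m)\Big|\\
 \le\frac{\log Q+2M_K(L)}L+\frac n3+\frac{19e^{L/2}}{L^2}+4 .
\end{multline*}
\end{lemma}

\begin{proof}
Put $G^\pm=\mathsf h\pm\mathsf k$ and
\begin{equation}\label{eq:Phi}
 \Phi^\pm(t)=\frac12G^\pm\Big(\frac{L(T+t)}{2\pi}\Big)
 +\frac12G^\pm\Big(\frac{L(T-t)}{2\pi}\Big).
\end{equation}
Then $\Phi^-\le1_{[-T,T]}\le\Phi^+$, so that
$\sum_\gamma\Phi^-(\gamma)\le N_K(T)\le\sum_\gamma\Phi^+(\gamma)$. The
corresponding functions in \eqref{eq:weil} are
\[
 f^\pm(x)=\frac{\sin Tx}{\pi x}J\Big(\frac{|x|}L\Big)
 \pm\frac{\cos Tx}L\Big(1-\frac{|x|}L\Big)_+ .
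\]
We take the four terms of \eqref{eq:weil} in turn.

The first term is $(T/\pi\pm1/L)\log d_K$.

For the second, we use
$|\Im\log\Gamma(\frac12+iT)-T\log(T/e)|\le0.261$, which follows from Stirling's
formula \cite[\S3]{KN}. Since $0.261/\pi+\frac14<\frac13$,
\[
 \Big|\frac1{2\pi}\int_{-T}^Tw_K(t)\,dt-\frac{nT}\pi\log\frac T{2\pi e}\Big|
 \le\frac n3 .
\]
The functions $D^\pm=\pm(G^\pm-\sgn)$ are non-negative and have even part
$\mathsf k$. As $w_K$ and $W_T$ are even, \eqref{eq:w} and \eqref{eq:W} give
\[
 \pm\frac1{2\pi}\int_\R(\Phi^\pm-1_{[-T,T]})w_K\,dt
 =\frac1{2\pi}\int_\R D^\pm\Big(\frac{Lt}{2\pi}\Big)w_K(T-t)\,dt
 \le\frac{n\log T}L .
\]

The third term equals $2\Phi^\pm(0)+4\int_0^Lf^\pm(x)(\cosh\frac x2-1)\,dx$, and
$|\Phi^\pm(0)|\le2$. By \eqref{eq:J},
$|f^\pm(x)|\le(1-\frac xL)(\frac2{\pi x}+\frac1L)$ for $0<x\le L$. For $k\ge1$,
\[
 \int_0^L\Big(1-\frac xL\Big)x^{2k-1}dx\le\frac2L\int_0^L\Big(1-\frac xL\Big)x^{2k}dx .
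\]
Expanding $\cosh\frac x2-1$ as a power series and using \eqref{eq:cosh}, we find
that the third term has modulus at most
$4+8(1+\frac4\pi)e^{L/2}/L^2\le4+19e^{L/2}/L^2$.

In the fourth term, the sine part of $f^\pm$ gives the sum in the statement, and
the cosine part has modulus at most $2M_K(L)/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
For $0<x\le L$, \eqref{eq:J} gives
\[
 \frac{J(x/L)}x\le\frac1x-\frac x{L^2}
 =2\int_x^L\Big(1-\frac xu\Big)\frac{du}{u^2}+\frac2L\Big(1-\frac xL\Big).
\]
So the sum over $m$ in Lemma~\ref{trunc} has modulus at most
$2\int_0^LM_K(u)u^{-2}du+2M_K(L)/L$. By Lemma~\ref{mass}(ii) with $F=\Q$,
\[
 \int_0^2\frac{M_K(u)}{u^2}\,du\le\frac n2\sum_{2\le m\le7}
 \frac{\Lambda_\Q(m)}{\sqrt m\log m}\Big(1-\frac{\log m}2\Big)^2<0.24\,n .
\]
Since $\frac13+0.24\cdot\frac4\pi<\frac23$, we obtain
\begin{multline}\label{eq:master}
 |E_K(T)|\le\frac{\log Q}L+\frac4\pi\int_2^L\frac{M_K(u)}{u^2}\,du
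 +\Big(2+\frac4\pi\Big)\frac{M_K(L)}L\\
 +\frac{2n}3+\frac{19e^{L/2}}{L^2}+4 .
\end{multline}
The two parts of Lemma~\ref{mass} together give $M_K(u)\le n\mu_K(u)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $L=2\log n$, and join $K_0$ to $K$ by a chain of cyclic extensions of prime
degree. For a field $F$ in the chain, the ramification indices of $F/K_0$ divide
$[F:K_0]$. In particular $\Delta_K\le Rn$ by Lemma~\ref{hensel}.

Given $2\le u\le L$, let $F$ be the first field in the chain with
$n_F\ge e^{u/2}$. The degree of the last step, if there is one, either divides
$P$ or is prime to $P$. So $[F:K_0]_P\le Pe^{u/2}$ and $\Delta_F\le R^2e^{u/2}$.
Hence $\mu_K(u)\le\log R+\frac u4+\frac4u$, and Theorem~\ref{sub} gives
\[
 \frac{|E_K(T)|}n\le\frac{\log\log n}\pi+\Big(\frac2\pi+\frac3L\Big)\log R
 +\frac{\log T}L+\frac53+\frac3\pi+\frac{27+8/\pi}{L^2}+\frac4n .
\]
For $n\ge4$ the coefficient of $\log R$ is below $1.8$, and the last four terms
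add up to less than $7.5$.
\end{proof}

\section{Solvable extensions and the proof of Theorem \ref{main}}

A solvable primitive permutation group has the form $V\rtimes H$. Here $V$ is a
finite vector space over a prime field $\F_\ell$, the group $H\le GL(V)$ is
irreducible, and the action is by affine maps of $V$. P\'alfy \cite{Pa} and Wolf
\cite{Wo} proved that every solvable irreducible subgroup $H$ of $GL(V)$
satisfies
\begin{equation}\label{eq:pw}
 |H|\le|V|^{9/4}.
\end{equation}
We need to know that a large such group has few orbits. The bound on fixed spaces
used in the next proof is a standard one (compare \cite{MW}), and we include the
argument for it.

\begin{lemma}\label{orbits}
A solvable completely reducible group $H\le GL(V)$ has at most $|V||H|^{-1/50}$
orbits on $V$.
\end{lemma}

\begin{proof}
Put $c=\frac1{50}$. Let $s(H,V)$ be the mean order of the stabiliser of a vector,
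so that $s(H,V)=\sum_{h\in H}|V^h|/|V|$. By Burnside's formula we must show that
$s(H,V)\le|H|^{1-c}$. We use induction on $|H||V|$. By Clifford's theorem, normal
subgroups of $H$ are again completely reducible.

The case $H=1$ is clear. If $2\le|H|\le2^{18}$, then
$s(H,V)\le\frac12(|H|+1)\le\frac34|H|\le|H|^{1-c}$.

Suppose that $V=V_1\oplus V_2$ with non-zero submodules $V_i$, and let $H_1$ be
the kernel of $H$ on $V_1$. The stabiliser of $(v_1,v_2)$ maps into the
stabiliser of $v_1$ in $H/H_1$, and the kernel of this map is the stabiliser of
$v_2$ in $H_1$. Thus $s(H,V)\le s(H/H_1,V_1)\,s(H_1,V_2)\le|H|^{1-c}$.

We may now assume that $H$ is irreducible and $|H|>2^{18}$. We claim that there
is a proper normal subgroup $H_0$ such that
\begin{equation}\label{eq:rank}
 \rk(h-1)\ge\tfrac14\dim V\qquad(h\in H\setminus H_0).
\end{equation}
Granting this, induction and \eqref{eq:pw} give
\[
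 s(H,V)\le s(H_0,V)+|H||V|^{-1/4}\le(|H|/2)^{1-c}+|H|^{8/9}
 \le(0.51+0.33)|H|^{1-c}.
\]

To prove the claim, suppose first that $H$ is imprimitive. Choose a decomposition
$V=V_1\oplus\dots\oplus V_r$, with $r\ge2$, whose summands are permuted
primitively, and let $H_0$ be the kernel of this permutation action. The action
is affine, so every $h\notin H_0$ moves at least half of the summands. On the sum
of the summands in a non-trivial cycle of $h$, the fixed space has at most half
the dimension. This gives \eqref{eq:rank}.

If $H$ is primitive we take $H_0=1$. Let $A$ be a maximal abelian normal
subgroup. It acts homogeneously by Clifford's theorem, so $a-1$ is invertible for
each $a\in A\setminus\{1\}$. Let $B/A$ be maximal among the abelian normal
subgroups of $H/A$ contained in $C_H(A)/A$. The centre of $B$ is $A$, by the
maximality of $A$. Moreover $C_H(B)=A$. Otherwise $C_H(B)/A$ would contain a
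non-trivial abelian normal subgroup of $H/A$, and adjoining it would enlarge
$B/A$. Since also $[H,B]\le B$ and $[B,B]\le A$, any $h\ne1$ is turned into a
non-trivial element of $A$ by at most two commutators with elements of $B$. Now
\eqref{eq:rank} follows from $\rk([x,y]-1)\le2\rk(x-1)$.
\end{proof}

The next lemma is the main step. Unlike Lemma~\ref{mass}(i), it does not involve
$d_K$.

\begin{lemma}\label{solv}
Let $K/K_0$ be solvable. Then $\Delta_K\le Rn^4$, and for all $u\ge2$,
\[
 M_K(u)\le n\,(5\log R+27u+148)+\frac{4e^{u/2}}u .
\]
\end{lemma}

\begin{proof}
All fields in this proof lie between $K_0$ and the normal closure of $K/K_0$. They
are therefore solvable over $K_0$ and unramified away from $P$.

Join $K_0$ to such a field $F$ by a maximal chain of subfields. The normal
closure of a step of degree $k$ has a primitive Galois group, of order at most
$k^4$ by \eqref{eq:pw}. The ramification indices in that step divide this order.
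So all ramification indices of $F/K_0$ divide a single integer
$e(F)\le[F:K_0]^4$, and Lemma~\ref{hensel} gives
\begin{equation}\label{eq:rd}
 \Delta_F\le R\,[F:K_0]^4 .
\end{equation}
This proves the first assertion.

Fix $u\ge2$. Put $Y=e^{u/2}$, $Z=Y^{50}$, $\m{A}=\log(R^2Y^4Z)+2$, and
\[
 \epsilon(g)=73\,\big(Z^{-1/50}-g^{-1/50}\big)_+ .
\]
The function $\epsilon$ is non-decreasing and at most $73/Y$. Since
$73(1-2^{-1/50})>1$,
\begin{equation}\label{eq:eps}
 \epsilon(h)+h^{-1/50}\le\epsilon(g)\qquad(h>Z,\ g\ge2h).
\end{equation}
Let $m_F$ be the part of $M_F(u)/n_F$ that comes from integers prime to $P$.

We claim the following. Suppose that $F_0\subseteq F$, that $[F_0:K_0]<Y$, and
that the normal closure of $F/F_0$ has degree $g$ over $F_0$. Then
\begin{equation}\label{eq:claim}
 m_F\le\m{A}+2Y\epsilon(g)+\frac{4Y}{u\,n_F}.
\end{equation}
The proof is by induction on $g$. If $[F:K_0]<Y$, which includes the case $g=1$,
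then \eqref{eq:claim} follows from Lemma~\ref{mass}(i) and \eqref{eq:rd}.
Otherwise a maximal chain from $F_0$ to $F$ has consecutive members
$F_1\subset F_2$ with
\[
 [F_1:K_0]<Y\le[F_2:K_0].
\]
By Lemma~\ref{mass}(ii), $m_F\le m_{F_2}$. Let $\Omega$ be the normal closure of
$F_2/F_1$. Write its Galois group as $V\rtimes H$, with $V$ a vector space over
$\F_\ell$, and let $D=\Omega^V$. Note that $g\ge|V||H|\ge2|H|$.

\smallskip
\emph{Case 1: $|H|\le Z$.} Let $D'$ run over the $(|V|-1)/(\ell-1)$ subextensions
of $\Omega/D$ of degree $\ell$. The ramification indices of $D'/K_0$ divide
$e(F_1)|H|\ell$. Since $\ell_P\le P$, Lemma~\ref{hensel} gives
$\Delta_{D'}\le R^2Y^4Z$. By the conductor--discriminant formula, the
discriminant of $\Omega/D$ is the product of the discriminants of the extensions
$D'/D$. Hence
\[
 \log\frac{\Delta_\Omega}{\Delta_D}
 =\frac\ell{|V|}\sum_{D'}\log\frac{\Delta_{D'}}{\Delta_D}
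 \le2\max_{D'}\log\frac{\Delta_{D'}}{\Delta_D}.
\]
It follows that $\Delta_{F_2}\le\Delta_\Omega\le(R^2Y^4Z)^2$. As $n_{F_2}\ge Y$,
Lemma~\ref{mass}(i) gives $m_{F_2}\le\m{A}$.

\smallskip
\emph{Case 2: $|H|>Z$.} For each orbit $O$ of $H$ on $V$, let $F_O\subseteq D$ be
the fixed field of the stabiliser of a point of $O$. Then $[F_O:F_1]=|O|$. An
affine map has at most as many fixed points as its linear part. Thus the
permutation character of $F_2/F_1$ is pointwise at most the sum of the
permutation characters of the extensions $F_O/F_1$. Evaluating at powers of
Frobenius elements gives $\Lambda_{F_2}(m)\le\sum_O\Lambda_{F_O}(m)$ for
$(m,P)=1$. Therefore
\[
 m_{F_2}\le\sum_O\frac{|O|}{|V|}\,m_{F_O}.
\]
The normal closure of $F_O/F_1$ has degree at most $|H|<g$, so the induction
hypothesis applies to the pair $F_1\subseteq F_O$. Using $n_{F_O}\ge|O|$,
Lemma~\ref{orbits} and \eqref{eq:eps}, we get
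\[
 m_{F_2}\le\m{A}+2Y\epsilon(|H|)+2Y\sum_O\frac1{|V|}
 \le\m{A}+2Y\big(\epsilon(|H|)+|H|^{-1/50}\big)\le\m{A}+2Y\epsilon(g).
\]
This proves \eqref{eq:claim}.

\smallskip
Taking $F_0=K_0$ and $F=K$ gives $m_K\le2\log R+27u+148+4Y/(un)$. The powers of
primes dividing $P$ contribute at most
$\sum_{p\mid P}\log p/(\sqrt p-1)\le3\log R$ to $M_K(u)/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply \eqref{eq:master}, and put
\[
 L=2\log(n\log16RT),\qquad a=2\log\log16R,\qquad b=\min(L,\,a\log16\Delta_K).
\]
Then $2\le a\le b\le L$ and $L\ge2\lambda$. Lemmas~\ref{mass} and \ref{solv} show
that
\[
 M_K(u)\ll
 \begin{cases}
  ne^{u/2}/u&(2\le u\le a),\\
  n(\log R+u)+e^{u/2}/u&(a\le u\le b),\\
  n\log\Delta_K+e^{u/2}/u&(b\le u\le L).
 \end{cases}
\]
The last range has positive length only if $b=a\log16\Delta_K$. Consequently
\[
 \int_2^L\frac{M_K(u)}{u^2}\,du
 \ll n\Big(\frac{\log R}a+\log\log16\Delta_K\Big)+\frac{e^{L/2}}{L^3}.
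\]
Since $L\ge a$ and $L\ge2\log n$, Lemma~\ref{solv} also gives
\[
 \frac{\log d_K+M_K(L)}L\ll n\Big(\frac{\log R}a+1\Big)+\frac{e^{L/2}}{L^2}.
\]
Finally,
\[
 \frac{n\log T}L\le\frac{n\log T}{2\lambda},\qquad
 \frac{e^{L/2}}{L^2}\le\frac{n\log16R}{a^2}+\frac{n\log T}{4\lambda^2}.
\]
Inserting these bounds in \eqref{eq:master} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{omega}}

We use the standard description of ring class fields \cite[\S\S7 and 9]{Cox}. The
order $\mathcal O=\Z+2^j\Z[i]$ has class number $2^{j-1}$, so $n=2^j$. An odd
ideal of $\Z[i]$ has trivial Artin symbol in $K$ if and only if it has a
generator in $\mathcal O$.

If $p\equiv3\pmod4$, it follows that $\Lambda_K(p)=0$ and
$\Lambda_K(p^2)=n\log p$. If $p\equiv1\pmod4$, every prime of $K$ above $p$ has
norm $x^2+n^2y^2$ for some integers $x$ and $y$, with $x$ odd and $y\ne0$. This
norm exceeds $n^2$. (Such an absence of small split primes was also exploited by
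Fiori \cite{Fi}.)

Let $1\le T\le n$, and apply Lemma~\ref{trunc} with $L=2\log n$. By
Lemma~\ref{hensel} we have $\Delta_K\le2n$, so the right-hand side is $O(n)$ by
Lemma~\ref{mass}(i). Powers of $2$, and prime powers with exponent at least $3$,
contribute $O(n)$ to the sum. Since $J(v)=1+O(v)$, we obtain
\begin{equation}\label{eq:ring}
 E_K(T)=-\frac n\pi\sum_{\substack{p\le n\\p\equiv3\,(4)}}
 \frac{\sin(2T\log p)}p+O(n).
\end{equation}

Let $\chi$ be a character modulo $4$, and let $\delta_\chi$ be $1$ or $0$
according as $\chi$ is principal or not. A standard consequence of ERH for
$\Q(i)$ is
\[
 \sum_{p\le x}\chi(p)p^{-it}\log p
 =\delta_\chi\frac{x^{1-it}}{1-it}+O\big(\sqrt x\log^2(xt)\big)\qquad(x,t\ge2).
\]
By partial summation, the primes $p>\log^4n$ contribute $O(1)$ to the sum in
\eqref{eq:ring}. Put $z=(\log n)^{1/3}$. By Mertens' theorem, the primes with
$z<p\le\log^4n$ also contribute $O(1)$. We may thus restrict the sum to the set
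$\mathcal P$ of primes $p\le z$ with $p\equiv3\pmod4$. Since
\begin{equation}\label{eq:mertens}
 \sum_{p\in\mathcal P}\frac1p=\frac12\log\log\log n+O(1),
\end{equation}
the upper bound in the theorem follows.

For the lower bound we follow the classical proof of Kronecker's theorem by
products of Fej\'er kernels. Let $N=\lfloor z\rfloor$, let
$\theta_p(t)=2t\log p\pm\frac\pi2$, and put
\[
 U(t)=\prod_{p\in\mathcal P}\sum_{|r|<N}\Big(1-\frac{|r|}N\Big)e^{ir\theta_p(t)}\ge0 .
\]
Each non-zero frequency of $U$ or of $U\cos\theta_p$ has the form
$2\log(m_1/m_2)$, with distinct positive integers $m_1,m_2\le z^{Nz}=n^{o(1)}$.
The moduli of the coefficients sum to at most $N^z=n^{o(1)}$. Hence
\[
 \int_1^nU\,dt=n+O(\sqrt n),\qquad
 \int_1^nU\cos\theta_p\,dt=\Big(1-\frac1N\Big)n+O(\sqrt n).
\]
As $\cos\theta_p(t)=\mp\sin(2t\log p)$, some $T\in[1,n]$ satisfies
\[
 \mp\sum_{p\in\mathcal P}\frac{\sin(2T\log p)}p
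 \ge\Big(1-O\Big(\frac1N\Big)\Big)\sum_{p\in\mathcal P}\frac1p .
\]
Together with \eqref{eq:ring} and \eqref{eq:mertens}, this proves the theorem.
\qed

\section{The leading constant}\label{sec:const}

For Theorem~\ref{const} we modify Beurling's majorant. The new function has a
larger integral, but its Fourier transform is smaller at high frequencies. Put
\[
 G(z)=\mathsf h(z)+\mathsf k(z)
 +\frac{\sin^2\pi z}{\pi^2}\Big(\frac1{z+1}-\frac1z+\frac1{4(z+1)^2}\Big).
\]
Let $\widehat G$ be its distributional Fourier transform, with kernel
$e^{-2\pi ivz}$; it is supported in $[-1,1]$. For $0<v\le\frac12$ define
$\rho(v)$ by $\kappa(v)=\frac v2\big(\frac54+\rho(v)\big)$.

\begin{lemma}\label{major}
We have $0\le G(z)-\sgn z\ll(1+z^2)^{-1}$ and $\int_\R(G-\sgn)=\frac54$. If
$0<v_0\le\frac12$, then $|\widehat G(v)|\le\rho(v_0)(1-v)$ for $v_0\le v\le1$.
\end{lemma}

\begin{proof}
Write $G(z)-\sgn z=\pi^{-2}\sin^2(\pi z)\,q(z)$. We use the identity
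$\sum_{r\in\Z}(z-r)^{-2}=\pi^2/\sin^2\pi z$. For $z>0$, the bound
$\psi'(z+1)\le1/(z+\frac12)$ gives
\[
 q(z)=\frac1z+\frac1{z+1}+\frac1{4(z+1)^2}-2\psi'(z+1)\ge0 .
\]
For $z=-y<0$, the bound $\psi'(y)\ge\frac1y+\frac1{2y^2}$ gives
\[
 q(z)=2\psi'(y)-\frac1y+\frac1{1-y}+\frac1{4(1-y)^2}
 \ge\Big(\frac1y+\frac1{2(1-y)}\Big)^2\ge0 .
\]
The decay is clear from $|\mathsf h-\sgn|\le\mathsf k$. Next,
\[
 G(z)=\mathsf h(z)+\mathsf k(z)+\tfrac14\mathsf k(z+1)
 +(z+1)\mathsf k(z+1)-z\mathsf k(z).
\]
The integral of the last two terms together is zero, so
$\int(G-\sgn)=\frac54$.

Let $0<v<1$ and $\theta=\pi v$. The same expression for $G$ gives
\begin{align*}
 \widehat G(v)&=\frac{J(v)}{\pi iv}+(1-v)\Big(1+\frac{e^{2i\theta}}4\Big)
 +\frac{e^{2i\theta}-1}{2\pi i}\\
 &=-ie^{i\theta}(1-v)\Big(X+\frac{ie^{i\theta}}4\Big),\qquad
 X=\frac1{\sin\theta}+\frac{\cos\theta}{\pi-\theta}.
\end{align*}
Thus $r=|\widehat G(v)|/(1-v)$ satisfies
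$r^2=X^2-\frac12X\sin\theta+\frac1{16}$.

If $\theta\ge\frac\pi2$, then $0\le X\le\sin\theta$, because
$\sin\omega\le\omega\le\tan\omega$ for $\omega=\pi-\theta$. Hence
$r\le\frac34=\rho(\frac12)$. If $\theta\le\frac\pi2$, then $X\ge1$ and
$r^2=(X-\frac14)^2+\frac12X(1-\sin\theta)$. So
\[
 r\le X-\tfrac14+\tfrac13(1-\sin\theta)=\rho(v).
\]
In this range
\[
 \frac{dX}{d\theta}
 =-\cos\theta\Big(\frac1{\sin^2\theta}-\frac1{(\pi-\theta)^2}\Big)
 -\frac{\sin\theta}{\pi-\theta}<0 .
\]
Therefore $\rho$ is decreasing, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{const}]
Let $\eta=\log\log\Delta_KT$, $L=2\log\log Q$ and $a=2\eta-2\log\eta$. Then
$\alpha=2\eta/L$ and $\log Q=ne^\eta$. We repeat the proof of Lemma~\ref{trunc},
taking $G^+(z)=G(z)$ and $G^-(z)=-G(-z)$ in \eqref{eq:Phi}. By
Lemma~\ref{major}, $f^\pm(0)=\frac T\pi\pm\frac5{4L}$, and
\[
 |f^\pm(x)|\le\frac1L\Big|\widehat G\Big(\frac xL\Big)\Big|
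 \ll\frac1x\Big(1-\frac xL\Big)\qquad(0<x\le L).
\]
As before, the first three terms of \eqref{eq:weil} contribute at most
\[
 \frac{5\log Q}{4L}+O\Big(n+\frac{e^{L/2}}{L^2}\Big)
 =\frac{5\log Q}{4L}+O\Big(\frac{\log Q}{\eta^2}\Big)
\]
to the bound for $\pm E_K(T)$. In the fourth term, the integers $m\le e^a$
contribute $O(ne^{a/2}/a)=O(\eta^{-2}\log Q)$. By Lemmas~\ref{major} and
\ref{mass}(i), the others contribute at most
\[
 \frac2L\,\rho\Big(\frac aL\Big)M_K(L)
 \le\rho\Big(\frac aL\Big)\Big(1+\frac8L\Big)\frac{\log Q}L .
\]
Now $a/L=(1+o(1))\alpha$, and $v\rho(v)$ extends to a positive continuous
function on $[0,\frac12]$. So $\rho(a/L)=(1+o(1))\rho(\alpha)$ uniformly. Since
$1/L=\alpha/2\eta$, the stated bound follows.

The limit of $\kappa$ at $0$ is immediate. With $s=1-2\alpha$ and
$\phi=\pi s/2$, the inequality $\kappa(\alpha)\le\frac14+\frac\alpha2$ reads
\[
 \sec\phi+\frac{\sin\phi}{\pi/2+\phi}+\frac{1-\cos\phi}3
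 \le1+\frac s{1+s}+\frac{2s^2}{1-s^2}.
\]
The coefficient of $s^{2k}$ in $\sec\phi$ is
$\frac4\pi\sum_{r\ge0}(-1)^r(2r+1)^{-2k-1}\le\frac4\pi$. So the three terms on the
left are at most $1+\frac4\pi\frac{s^2}{1-s^2}$, $\frac s{1+s}$ and
$\frac{\pi^2s^2}{24}$ respectively. Since $\frac4\pi+\frac{\pi^2}{24}<2$, the
inequality holds.
\end{proof}

We close with a comparison with function fields. Fix a prime $p$, let
$\ell=p^k$, and consider the Hermitian curve $y^\ell+y=x^{\ell+1}$ over $\F_p$. It
is a solvable cover of the $x$-line of degree $n=\ell$, ramified only at
infinity, and its genus is $g=\ell(\ell-1)/2$. The analogue of $\log d_K$ is
$\log d=(2g-2+2n)\log p$. The curve is maximal over $\F_{\ell^2}$, so each of its
$2g$ Frobenius eigenvalues satisfies $\omega^{2k}=-\ell$. Some zero of its zeta
function therefore has multiplicity at least $g/k$. On one side of its ordinate,
the error in the zero-counting formula is at least
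\[
 \frac gk=\Big(\frac12+o(1)\Big)\frac{\log d}{\log\log d^{1/n}}\qquad(k\to\infty).
\]
Since $n=(\log d)^{1/2+o(1)}$, the constant $\frac12$ is attained for curves at
the threshold of Theorem~\ref{const}. The analogue of Theorem~\ref{main} fails for
these curves. The step in our proof that is special to characteristic zero is
Lemma~\ref{hensel}.

\end{document}
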